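\documentclass[12pt]{article}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem*{claim*}{Claim}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\providecommand{\keywords}[1]{{\small\textbf{\textit{Keywords---}} #1}}

\title{A short proof of the Gamma-Theta Conjecture for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taletskii proved that a planar graph whose domination and eternal domination numbers both equal $k$ can be partitioned into $k$ cliques. His proof is a long case analysis of a minimal counterexample. We give a short, direct and self-contained proof, which applies to all graphs without a $K_5$ minor.
\end{abstract}

\keywords{eternal domination, clique covering, planar graph, graph minor}

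\section{Introduction}

Graphs are assumed to be finite and simple. For a graph $G$, we write $\gamma(G)$ for the least size of a dominating set, $\alpha(G)$ for the largest size of an independent set, and $\theta(G)$ for the least number of cliques covering $V(G)$. In the \textit{eternal domination game}, guards are placed on distinct vertices of $G$. In each round an attacker picks an unoccupied vertex, and exactly one guard has to move there from an adjacent vertex. The \textit{eternal domination number} $\gamma^{\infty}(G)$ is the least number of guards that can keep responding forever.

The game is due to Burger et al.~\cite{BCG}, who observed that
\begin{equation}\label{chain}
\gamma(G) \leq \alpha(G) \leq \gamma^{\infty}(G) \leq \theta(G).
\end{equation}
The following conjecture comes from the work of Klostermeyer and Mynhardt (see~\cite{KM15,MMV}).

\begin{conjecture*}[Gamma-Theta]
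The equality $\gamma(G) = \gamma^{\infty}(G)$ implies $\gamma^{\infty}(G) = \theta(G)$.
\end{conjecture*}

The conjecture was confirmed for triangle-free graphs and subcubic graphs in~\cite{KM15}, and for graphs on at most 11 vertices in~\cite{MMV}. It is also known for $K_4$-minor-free graphs~\cite{ABB} and for graphs without 4-cycles (see~\cite[Theorem~2]{Ta}). In general it is false: Adamczewski and Klostermeyer~\cite{AK} recently presented a counterexample on 243 vertices. Our subject is the planar case, which was settled by Taletskii.

\begin{theorem}[\cite{Ta}]\label{planar}
If $G$ is planar and $\gamma(G) = \gamma^{\infty}(G)$, then $\gamma^{\infty}(G) = \theta(G)$.
\end{theorem}

The proof in~\cite{Ta}, which is the only earlier one we know of, takes forty lemmas. It goes through the possible neighborhoods of a vertex of degree at most five in a minimal counterexample, and it uses a computer verification for small planar graphs from~\cite{MMV}. We prove the following statement. It contains Theorem~\ref{planar}, because a planar graph has no $K_5$ minor.

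\begin{theorem}\label{main}
If $G$ has no $K_5$ minor and $\gamma(G) = \gamma^{\infty}(G)$, then $\gamma^{\infty}(G) = \theta(G)$.
\end{theorem}

The idea is to put the guards on a maximum independent set and to look at the \textit{territory} of each guard, which consists of its own vertex and the vertices to which it can safely move in the first round. If one territory meets two others, then a few attacks reveal a $K_5$ minor on at most nine vertices. Otherwise the territories fall into disjoint groups of one or two, and each group is covered by one or two cliques, respectively.

No result on eternal domination is used without proof, but some ingredients are known. Lemma~\ref{indep} is the usual argument for~(\ref{chain}), and Lemma~\ref{two} is a known fact about two guards (see~\cite{KM05}). The device of keeping the guards on an independent set in place, by attacking only outside its neighborhood, also underlies~\cite[Lemma~13]{Ta}.

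\section{Terminology}

\subsection{Basics}

We write $u \sim v$ if the vertices $u$ and $v$ are adjacent, and abbreviate $S \cup \{v\}$ and $S \setminus \{v\}$ to $S+v$ and $S-v$. The set $N[S]$ consists of the vertices of $S$ and their neighbors. We say that $S$ \textit{dominates} the vertices of $N[S]$, and that $S$ is \textit{dominating} if $N[S] = V(G)$. A graph has a \textit{$K_5$ minor} if it has five disjoint vertex sets, called \textit{branch sets}, such that each induces a connected subgraph and every two are joined by an edge.

\subsection{Eternal families}

An \textit{eternal $k$-family} of $G$ is a nonempty family $\F$ of dominating sets of size $k$ with the following property: for all $D \in \F$ and $v \in V(G) \setminus D$, some $u \in D$ satisfies $u \sim v$ and $D-u+v \in \F$. If $k$ guards can win the game, then their winning positions form such a family. Conversely, given such a family, the guards win by staying in it. Thus $\gamma^{\infty}(G)$ is the least $k$ for which an eternal $k$-family exists (compare~\cite[Algorithm~1]{MMV}).

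Once $\F$ is fixed, to \textit{attack $v$ from $D$} means to pass to a set $D-u+v \in \F$ as above, and we say that the guard on $u$ \textit{moves}. An attack on an occupied vertex changes nothing.

\section{Preliminary results}

In the first two lemmas, $\F$ is an eternal $k$-family of an arbitrary graph.

\begin{lemma}\label{indep}
If $D \in \F$ and $S$ is independent, then $S \subseteq D' \subseteq D \cup S$ for some $D' \in \F$. In particular, $|S| \leq k$, and $S \in \F$ if $|S| = k$.
\end{lemma}

\begin{proof}
Starting from $D$, attack the vertices of $S$ one by one. Since $S$ is independent, a guard standing in $S$ never moves.
\end{proof}

This gives the middle inequality of~(\ref{chain}). The other two hold because a maximal independent set is dominating and one guard can defend a clique.

\begin{lemma}\label{slide}
Let $J+p+q \in \F$, where $|J| = k-2$. If $r \notin N[J+p]$ and $s \notin N[J+r]$, then $J+s+q \in \F$.
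\end{lemma}

\begin{proof}
We may assume that $s \neq p$. The set $J+p+s$ does not dominate $r$, so it is not in $\F$. In particular, $s \neq q$. Attack $s$ from $J+p+q$. No guard on $J$ is adjacent to $s$, and moving the guard on $q$ would give $J+p+s$. Hence the guard on $p$ moves.
\end{proof}

\begin{lemma}\label{two}
If $\gamma^{\infty}(H) \leq 2$, then $\theta(H) = \gamma^{\infty}(H)$.
\end{lemma}

\begin{proof}
If $\gamma^{\infty}(H) = 1$, then $H$ is complete by~(\ref{chain}). Otherwise let $\F$ be an eternal $2$-family of $H$. We have to show that the complement of $H$ is bipartite, so suppose that it has an odd cycle $v_0v_1 \ldots v_{2m}$. Lemma~\ref{indep} gives $\{v_0,v_{2m}\} \in \F$. Apply Lemma~\ref{slide} with $J = \emptyset$, $q = v_{2m}$ and $(p,r,s) = (v_{2i-2},v_{2i-1},v_{2i})$ for $i = 1,\ldots,m-1$ in turn. We obtain $\{v_{2m-2},v_{2m}\} \in \F$, although this set does not dominate $v_{2m-1}$.
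\end{proof}

\section{Properties of graphs with $\gamma = \gamma^{\infty}$}

From now on, $G$ is a graph with $\gamma(G) = \gamma^{\infty}(G) = k$. Fix an eternal $k$-family $\F$ and a maximum independent set $I$. By~(\ref{chain}) and Lemma~\ref{indep}, we have $|I| = k$ and $I \in \F$.

\subsection{Territories}

The \textit{territory} of a vertex $x \in I$ is the set
$$T(x) = \{v \in V(G) : I-x+v \in \F\}.$$
Clearly $x \in T(x)$. Every other vertex of $T(x)$ is adjacent to $x$, since $I-x$ does not dominate $x$. The territories cover $V(G)$, since every vertex can be attacked from $I$. Call distinct vertices $x,y \in I$ \textit{linked} if $T(x) \cap T(y) \neq \emptyset$.

\begin{lemma}\label{closed}
Let $X \subseteq I$ be nonempty and let $U = \bigcup_{x \in X} T(x)$. If no vertex of $X$ is linked to a vertex of $I \setminus X$, then $\gamma^{\infty}(G[U]) \leq |X|$.
\end{lemma}

\begin{proof}
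Put $J = I \setminus X$. For each $z \in J$ the set $U$ is disjoint from $T(z)$, and in particular $U \cap J = \emptyset$. The family $\F' = \{S \subseteq U : J \cup S \in \F\}$ contains $X$. We show that it is an eternal $|X|$-family of $G[U]$.

Let $S \in \F'$ and $v \in U \setminus S$, and attack $v$ from $J \cup S$. It suffices to check that the guard which moves comes from $S$. Suppose that it comes from $z \in J$, so that $(J-z) \cup (S+v) \in \F$. Lemma~\ref{indep}, applied to this set and the independent set $I-z$, gives $I-z+w \in \F$ for some $w \in S+v$. Then $w \in U \cap T(z)$, which is impossible.
\end{proof}

\subsection{Two linked vertices}

Let $x,y \in I$ be linked. An \textit{$xy$-pair} is a set of two nonadjacent vertices outside $N[I-x-y]$, at least one of which lies in $T(x) \cap T(y)$.

\begin{lemma}\label{pairs}
Let $x,y \in I$ be linked.

(a) There is an $xy$-pair.

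(b) Each vertex of an $xy$-pair is adjacent to both $x$ and $y$.

(c) If $a$ is either vertex of an $xy$-pair and $c \notin N[I-x-y+a]$, then $\{a,c\}$ is an $xy$-pair.
\end{lemma}

\begin{proof}
Put $J = I-x-y$ and $M = T(x) \cap T(y)$. A vertex $p$ lies in $M$ exactly when $J+p+x$ and $J+p+y$ both lie in $\F$. So Lemma~\ref{slide}, used with $q = x$ and with $q = y$, shows that
\begin{equation}\label{step}
\text{if } p \in M,\ r \notin N[J+p] \text{ and } s \notin N[J+r], \text{ then } s \in M.
\end{equation}

(a) Take $p \in M$. No set of $k-1$ vertices is dominating, so there are vertices $r$ and $s$ as in~(\ref{step}). They form an $xy$-pair.

(b) Let the pair be $\{p,r\}$ with $p \in M$. Then $p$ is adjacent to $x$ and $y$. So is $r$, because it is dominated by $J+p+x$ and by $J+p+y$, but not by $J+p$.

(c) This is clear if $a \in M$. Otherwise the second vertex $a'$ of the given pair lies in $M$, and~(\ref{step}) with $(p,r,s) = (a',a,c)$ gives $c \in M$.
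\end{proof}

\subsection{A vertex linked to two others}

In this subsection we suppose that $x \in I$ is linked to two distinct vertices $y,z \in I$. Put $J = I \setminus \{x,y,z\}$ and write $[p,q,r]$ for $J \cup \{p,q,r\}$. All vertices named below lie outside $N[J]$. Hence the guards on $J$ neither dominate them nor move when they are attacked.

Let $\{a,a'\}$ be an $xy$-pair and $\{b,b'\}$ an $xz$-pair. By Lemma~\ref{pairs}(b), each of $a,a'$ has exactly the neighbors $x,y$ in $I$, and each of $b,b'$ has exactly the neighbors $x,z$ in $I$. In particular, the seven vertices $x,y,z,a,a',b,b'$ are distinct.

\begin{lemma}\label{match}
Let $\{a,a'\}$ be any $xy$-pair and $\{b,b'\}$ any $xz$-pair.

(a) If $a \in T(x) \cap T(y)$, then $[a,b,b'] \in \F$.

(b) There is a perfect matching between $\{a,a'\}$ and $\{b,b'\}$.
\end{lemma}

\begin{proof}
(a) Since $a \in T(y)$, we have $[x,a,z] \in \F$. From this set attack $b$ and then $b'$. The result is $[w,b,b'] \in \F$ for some $w \in \{x,a,z\}$. It has to dominate $y$, so $w = a$.

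(b) We may assume that $a \in T(x) \cap T(y)$. By (a), the set $[a,b,b']$ dominates $a'$, so $a'$ has a neighbor in $\{b,b'\}$. Next, attack $b$ and then $b'$ from $[a,y,z] \in \F$. Two different guards move, and the guard on $y$ is not one of them. So $a$ also has a neighbor in $\{b,b'\}$. By symmetry, each of $b,b'$ has a neighbor in $\{a,a'\}$. Finally, a bipartite graph with two vertices on each side and no isolated vertex has a perfect matching.
\end{proof}

\begin{center}
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node (x) at (0,0) {$x$};
\node (y) at (-2.6,0) {$y$};
\node (z) at (2.6,0) {$z$};
\node (a) at (-1.3,1.1) {$a$};
\node (b) at (1.3,1.1) {$b$};
\node (aa) at (-1.3,-1.1) {$a'$};
\node (bb) at (1.3,-1.1) {$b'$};
\draw (y)--(a)--(b)--(z)--(bb)--(aa)--(y);
\draw (a)--(x)--(b);
\draw (aa)--(x)--(bb);
\end{tikzpicture}

Fig.~1. Two matched pairs. The only other possible edges are $ab'$ and $a'b$.
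\end{center}

\begin{lemma}\label{minor}
If a vertex $x \in I$ is linked to two distinct vertices $y,z \in I$, then $G$ has a $K_5$ minor.
\end{lemma}

\begin{proof}
By Lemmas~\ref{pairs}(a) and~\ref{match}(b), we can choose an $xy$-pair $\{a,a'\}$ and an $xz$-pair $\{b,b'\}$, labeled so that $a \in T(x) \cap T(y)$, $a \sim b$ and $a' \sim b'$ (see Fig.~1). Since $\gamma(G) = k$, there are vertices
$$c \notin N[J+a+b'] \quad \text{and} \quad c' \notin N[J+a'+b].$$
Each of the sets $\{a,b'\}$ and $\{a',b\}$ dominates all seven vertices of Fig.~1, so neither $c$ nor $c'$ is among these seven.

\begin{claim*}
The vertex $c$ has neighbors in both $\{y,a'\}$ and $\{z,b\}$. The vertex $c'$ has neighbors in both $\{y,a\}$ and $\{z,b'\}$.
\end{claim*}

The first assertion is clear if $c \sim y$ and $c \sim z$. If $c \not\sim z$, then $\{a,c\}$ is an $xy$-pair by Lemma~\ref{pairs}(c), so $c \sim y$. This pair is matched to $\{b,b'\}$ by Lemma~\ref{match}(b), and $c \not\sim b'$, so $c \sim b$. Likewise, if $c \not\sim y$, then $\{b',c\}$ is an $xz$-pair matched to $\{a,a'\}$, so $c \sim z$ and $c \sim a'$. We did not use the assumption $a \in T(x) \cap T(y)$ here, so exchanging primed and unprimed letters proves the second assertion.

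\textbf{Case 1.} $a \sim b'$. By Fig.~1 and the Claim,
$$\{x\},\quad \{a\},\quad \{b'\},\quad \{y,a'\},\quad \{z,b,c\}$$
are the branch sets of a $K_5$ minor.

\textbf{Case 2.} $a \not\sim b'$. Attack $b'$ from $[a,y,z] \in \F$. Only the guard on $z$ can move, so $[a,y,b'] \in \F$. Now attack $a'$. The guard on $a$ is not adjacent to $a'$, and moving the guard on $b'$ would leave $z$ undominated. Hence $[a,a',b'] \in \F$. By Lemma~\ref{match}(a), also $[a,b,b'] \in \F$. Both of these sets dominate $c$, while $J+a+b'$ does not. Therefore $c \sim a'$ and $c \sim b$, and in particular $c \neq c'$. By Fig.~1 and the Claim,
$$\{x\},\quad \{a'\},\quad \{b,c\},\quad \{y,a\},\quad \{z,b',c'\}$$
are the branch sets of a $K_5$ minor.
\end{proof}

\section{Graphs without a $K_5$ minor}

\begin{proof}[Proof of Theorem~\ref{main}]
Keep the notation of Section~4, and assume that $G$ has no $K_5$ minor. By Lemma~\ref{minor}, each vertex of $I$ is linked to at most one other. So $I$ has a partition into sets $X_1,\ldots,X_m$ of size one or two, with no links between different sets. The sets $U_i = \bigcup_{x \in X_i} T(x)$ cover $V(G)$. Lemma~\ref{closed} gives $\gamma^{\infty}(G[U_i]) \leq |X_i| \leq 2$, and then Lemma~\ref{two} gives $\theta(G[U_i]) \leq |X_i|$. Hence
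$$\theta(G) \leq \sum_{i=1}^{m} \theta(G[U_i]) \leq \sum_{i=1}^{m} |X_i| = k = \gamma^{\infty}(G).$$
The opposite inequality is part of~(\ref{chain}).
\end{proof}

\textbf{Remark.} The proof shows that in every graph with $\gamma = \gamma^{\infty} < \theta$ some vertex of $I$ is linked to two others, so the configuration of Fig.~1 occurs. It contains the triangle $xab$, the induced cycle $xaya'$, and the vertex $x$ of degree at least four. Thus the same argument proves the conjecture for triangle-free graphs, for subcubic graphs, and for graphs with no induced 4-cycle.

\end{document}
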